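\documentclass[a4paper,reqno]{amsart}
\usepackage[totalwidth=14cm,totalheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Ip}{\mathrm I^+}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[Entire hypersurfaces with bounded principal curvatures]{Entire hypersurfaces with bounded principal curvatures in $(n+1)$-Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n\geq2$ and $1\leq k\leq n$, we determine which domains of dependence in $\R^{n,1}$ carry an admissible entire hypersurface of constant $k$-th mean curvature with bounded principal curvatures. The condition is that the domain contains no large flat spacelike disc of dimension $n-k+1$ near its boundary. For constant negative scalar curvature this gives a complete classification of the hypersurfaces with bounded principal curvatures.

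We then show that the principal curvatures are also bounded away from zero if and only if the asymptotic data lie in the Zygmund class of $\Sph^{n-1}$.

Finally, we show that for every $k\geq3$ the values of the curvature which occur may form a bounded interval, even in a flat spacetime with compact Cauchy hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

Cheng and Yau \cite{CY} proved that an entire spacelike hypersurface of constant mean curvature in Minkowski space $\R^{n,1}$ has bounded principal curvatures. No assumption at infinity is needed, although these hypersurfaces form an infinite-dimensional family \cite{Tr,CT,BSS2}. The other symmetric functions of the principal curvatures behave differently. Among the rotational hypersurfaces of constant Gauss--Kronecker curvature, studied in \cite{HN} for $n=2$ and in \cite{GJS} in general, some have bounded principal curvatures and some do not.

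Let $\Sigma$ be the graph of a smooth function $f:\R^n\to\R$ with $|Df|<1$. Denote by $\kappa_1\geq\dots\geq\kappa_n$ its principal curvatures and by $H_k=\sigma_k(\kappa)/\binom nk$ its $k$-th mean curvature. We call $\Sigma$ \emph{$k$-admissible} if $H_1,\dots,H_k$ are positive; this is the usual ellipticity condition. The behaviour of $\Sigma$ at infinity is recorded by its \emph{null support function}
$$\varphi(\theta)=\sup_{x\in\R^n}\big(x\cdot\theta-f(x)\big)\in\R\cup\{+\infty\},\qquad\theta\in\Sph^{n-1},$$
or equivalently by the convex domain
$$D_\varphi=\{(x,t): t>x\cdot\theta-\varphi(\theta)\text{ for all }\theta\in\Sph^{n-1}\}\,.$$
A domain of this form, with $\varphi$ lower semicontinuous and finite at two points or more, is called \emph{regular}. For the hypersurfaces considered here $D_\varphi$ is regular, and is the domain of dependence of $\Sigma$.

Ren, Wang and Xiao \cite{RWX} asked to what extent the curvature bound of Cheng and Yau survives for constant $H_k$. In view of the examples above, the problem is to recognize from $\varphi$ when it does. For $k=n$, Li \cite{Li} proved that smooth data give bounded principal curvatures, and conversely that bounded principal curvatures force $\varphi$ to be continuous. Solutions with bounded principal curvatures for $\varphi\in C^2$ were obtained in \cite{RWX} for $k=n-1$ and by Wang and Xiao \cite{WX} for $1<k<n$. For $k=2$, Bayard and Seppi \cite{BaS} constructed a solution in every regular domain other than a wedge, without deciding when its curvature is bounded. To our knowledge the only exact answer with $k\geq2$ is that of Bonsante and Seppi \cite{BS} for $n=k=2$: the principal curvatures are bounded if and only if $\varphi$ is in the Zygmund class.

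We give the answer for all $n$ and $k$. Recall that the \emph{cosmological time} $T(x)$ of a point $x$ of a regular domain is its timelike distance from the boundary.

\begin{defi}\label{def:round}
A regular domain $D\subset\R^{n,1}$ is \emph{$k$-round} if there is $R>0$ such that no closed flat spacelike disc of dimension $n-k+1$ and radius $R$, contained in $D$, has its centre in $\{T\leq1\}$.
\end{defi}

The condition becomes stronger as $k$ increases. It is expressed in terms of $\varphi$ in Lemma \ref{lem:frame}.

\begin{theorem}\label{thm:main1}
A regular domain $D$ is the domain of dependence of a $k$-admissible entire hypersurface with constant $H_k$ and bounded principal curvatures if and only if $D$ is $k$-round.

In that case the values of $H_k$ which occur form an open interval $(0,c_k(D))$. For $c$ in this interval the hypersurface $\Sigma_c$ is complete and convex, and it is the only $k$-admissible entire hypersurface with $H_k=c$ and domain of dependence $D$. The $\Sigma_c$ foliate an open subset of $D$ which contains the future of each leaf.
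\end{theorem}

The scalar curvature of $\Sigma$ equals $-n(n-1)H_2$. If it is negative, then $\Sigma$ is $2$-admissible up to time reversal. In this case there is no restriction on the value of the curvature.

\begin{theorem}\label{thm:main2}
A $2$-admissible entire hypersurface of constant scalar curvature has bounded principal curvatures if and only if its domain of dependence is $2$-round. Every $2$-round domain is foliated by such hypersurfaces, exactly one for each negative value of the scalar curvature.
\end{theorem}

The conditions of Definition \ref{def:round} also govern lower bounds. A continuous function on $\Sph^{n-1}$ is in the \emph{Zygmund class} if its second differences along great circles, with step $r$, are uniformly $O(r)$.

\begin{theorem}\label{thm:main3}
Let $\Sigma_c$ be as in Theorem \ref{thm:main1} and let $1\leq m\leq n$. Then $\inf\kappa_m>0$ if and only if $D$ is $m$-round. Moreover $D_\varphi$ is $n$-round if and only if $\varphi$ is finite and in the Zygmund class.

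In particular, an admissible entire hypersurface of constant mean curvature, or of constant scalar curvature, has its principal curvatures in a compact subset of $(0,+\infty)$ if and only if $\varphi$ is in the Zygmund class.
\end{theorem}

For $k=n$, Theorems \ref{thm:main1} and \ref{thm:main3} identify the class of data left undetermined by Li. The restriction $c<c_k(D)$, which does not appear in dimension $2+1$, cannot be removed.

\begin{theorem}\label{thm:main4}
Let $D=D_\varphi$ be $k$-round. If $k\leq2$, or if $\varphi$ is of class $C^1$, then $c_k(D)=+\infty$ and the $\Sigma_c$ foliate $D$.

If $3\leq k\leq n$, there is a Lipschitz function $\varphi$ with $c_k(D_\varphi)<+\infty$. There is also a flat maximal globally hyperbolic spacetime in which the positive constant values of $H_k$ on closed Cauchy hypersurfaces form a non-empty bounded interval.
\end{theorem}

The last statement contrasts with the foliation theorems for $k=2$ in \cite{BBZ,Sm,BaS}. It extends an example of Bonsante and Fillastre \cite{BF} for the Gauss--Kronecker curvature.

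\subsection*{Ingredients in the proofs}
The guiding idea comes from \cite{BS}. One traps the hypersurface by the cosmological time, and looks for a condition on the domain which holds with the same constant at every boundary point and in every Lorentz frame. Curvature bounds then follow from local estimates, after moving each point to the origin. In \cite{BS} the condition is finiteness of the Thurston norm of the dual lamination, and the local estimate rests on the Aleksandrov--Heinz theorem. Neither tool is available for $n\geq3$.

Roundness replaces the Thurston norm. It provides, at each boundary point, a $k$-simplex of definite size on which the support function has bounded oscillation. This keeps hypersurfaces with small $H_k$ away from $\partial D$. Conversely, a large flat disc near $\partial D$ forces $\kappa_k$ to be small somewhere.

The Aleksandrov--Heinz theorem is replaced by the Lorentz invariant estimate $\kappa_1\leq CT^{-2n}$. It is of Pogorelov type \cite{Po}, with the support function as cut-off, and its third order terms are handled by a concavity inequality of the kind introduced by Guan, Ren and Wang \cite{GRW}. A local estimate depending on the slope appears in \cite{WX}; the independence of the slope is what we need here. For $k=2$ we also use the triangular barriers of \cite{BSS1,BaS}.

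\subsection*{Discussions and possible developments}
For $k\geq3$ we do not compute $c_k(D)$. We bound it from below in terms of $R$, and Corollary \ref{cor:sub} identifies it as the supremum of $\inf H_k$ over the $k$-admissible entire hypersurfaces with bounded principal curvatures and domain of dependence $D$. It would be interesting to decide from the geometry of $\partial D$ exactly when it is infinite. One may also ask for an analogue of roundness in Anti-de Sitter space.

\subsection*{Organization of the paper}
Section \ref{sec:prel} collects background and some maximum principle arguments. Section \ref{sec:estimate} contains the curvature estimate, and Section \ref{sec:round} the characterization by roundness. Lower bounds and the Zygmund class are treated in Section \ref{sec:zygmund}, and foliations in Section \ref{sec:foliation}. The examples of Theorem \ref{thm:main4} are built in Appendix \ref{app}.

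\section{Preliminaries}\label{sec:prel}

\subsection{Entire hypersurfaces}
The Minkowski product is $\langle(x,t),(y,s)\rangle=x\cdot y-ts$. For timelike $v$ we put $|v|=\sqrt{-\langle v,v\rangle}$, and $\Hyp^n$ is the set of future unit timelike vectors. An \emph{entire hypersurface} is the graph of a smooth $f:\R^n\to\R$ with $|Df|<1$. The notion is independent of the Lorentz coordinates, and complete spacelike hypersurfaces are entire. The future unit normal and the fundamental forms are
$$\nu=\frac{(Df,1)}{\sqrt{1-|Df|^2}},\qquad g=\mathrm{Id}-Df\otimes Df,\qquad \II=\frac{D^2f}{\sqrt{1-|Df|^2}}\,.$$

Let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. We use the following standard facts \cite{CNS,ML}. The cone $\Gamma_k$ is open and stable under increasing the entries. On it, $\kappa_k>0$, and $H_k^{1/k}$ is concave with positive partial derivatives. The sets
\begin{equation}\label{eq:compact}
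\{\kappa\in\Gamma_k:\kappa_1\leq b,\ H_k\geq c\},\qquad b,c>0,
\end{equation}
are compact. On the positive cone, $(\sigma_j/\sigma_i)^{1/(j-i)}$ is concave for $i<j$.

The Evans--Krylov and Schauder estimates \cite[Chapter 17]{GT} then give the following.

\begin{lemma}\label{lem:limit}
Let $f_i$ define convex entire hypersurfaces with $H_k=c_i\to c>0$ and locally uniformly bounded principal curvatures. Suppose $f_i\to f$ locally uniformly and $f$ has no subgradient of unit length. Then the convergence is smooth on compact sets.
\end{lemma}

We record one computation. Let $X(s)$ be a geodesic of $\Sigma$ with initial velocity $V$, let $q(s)=q+sE$, and suppose $X(0)-q=\rho\nu$. Then at $s=0$
\begin{equation}\label{eq:second}
\frac12\frac{d^2}{ds^2}|X(s)-q(s)|^2=\rho\,\II(V,V)-\langle V-E,V-E\rangle\,.
\end{equation}

\subsection{Support functions and cosmological time}
The support function of a set $S$ is $v\mapsto\sup_{p\in S}\langle p,v\rangle$, for $v$ future causal. For $S=\Sigma$ we write $u(z)$ for its value at $(z,1)$, $|z|\leq1$, and $\bar u$ for its restriction to $\Hyp^n$. For a regular domain we write $h$ and $\bar h$, and $\Phi$ denotes the $1$-homogeneous extension of $\varphi$ to the future null cone.

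The function $u$ is the Legendre transform of $f$. It is convex and lower semicontinuous, and equals $\varphi$ on the sphere, where it is the limit of its radial values. Suppose the $\kappa_i$ are positive and $\nu:\Sigma\to\Hyp^n$ is a diffeomorphism. Then $D^2u=(D^2f)^{-1}$, and the eigenvalues of $\Hess\bar u-\bar u\,\mathrm{Id}$ are the $1/\kappa_i$.

Let $D$ be regular. A \emph{supporting pair} $(p,\nu)\in\partial D\times\Hyp^n$ is one for which $p+\nu^\perp$ is a support plane of $D$. Coordinates are \emph{adapted} to it if $p=0$ and $\nu=(0,1)$; in such coordinates $\varphi\geq0$ and $h(0)=0$. We recall from \cite[Section 4]{Bo} that:
\begin{itemize}
\item $T(x)=\sup\{|x-q|:q\in D,\ x\in\Ip(q)\}$ is finite, continuous and increasing towards the future, and it tends to $0$ on $\partial D$;
\item every $x\in D$ equals $p+T(x)\nu$ for a unique supporting pair, and $T(p+t\nu)=t$ for every supporting pair and $t>0$;
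\item in adapted coordinates, $0$ lies in the convex hull of $\{\varphi=0\}$.
\end{itemize}
The reverse Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:height}
T(x)\leq\bar h(\nu)-\langle x,\nu\rangle\qquad\text{for all }\nu\in\Hyp^n,
\end{equation}
with equality for the supporting pair of $x$.

If $x=p+T(x)\nu$, the homothety with centre $p$ and ratio $\lambda<1$ maps $D$ into itself and multiplies $T(x)$ by $\lambda$. So the level $1$ in Definition \ref{def:round} can be replaced by any positive number, and roundness is invariant under rescaling.

\begin{lemma}\label{lem:time}
Let $\Sigma$ be $k$-admissible and entire, with $H_k\geq c>0$, and let $D=D_\varphi$. Then $\Sigma\subset D$. For compact $Q\subset D$, the pairs $(q,X)\in Q\times\Sigma$ with $X-q$ future causal form a compact set, on which $|X-q|\leq c^{-1/k}$. In particular $D$ is regular and $T\leq c^{-1/k}$ on $\Sigma$. If $\Sigma$ is convex, then
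\begin{equation}\label{eq:eta}
\langle q-X,\nu(X)\rangle\leq c^{-1/k}\qquad\text{for all }q\in D,\ X\in\Sigma\,.
\end{equation}
\end{lemma}
\begin{proof}
If $(x,f(x))\notin D$, then $y\mapsto y\cdot\theta-f(y)$ is maximal at $x$ for some $\theta$. This contradicts $|Df|<1$.

Let $q_i=(y_i,t_i)\to q=(y,t)\in D$ and $f(x_i)\geq t_i+|x_i-y_i|$. Suppose $|x_i|\to\infty$ and $x_i/|x_i|\to\theta$. For every $x$,
$$f(x)\geq t_i+|x_i-y_i|-|x_i-x|\longrightarrow t+\theta\cdot(x-y)\,.$$
Hence $\varphi(\theta)\leq y\cdot\theta-t$, contradicting $q\in D$. This proves compactness.

For fixed $q$, at a positive maximum $\rho$ of $|X-q|$ we have $X-q=\rho\nu$. Then \eqref{eq:second} with $E=0$ gives $\kappa_1\leq1/\rho$, so $c\leq\rho^{-k}$. Such a bound is impossible if $D$ is the whole space or a null half-space, so $D$ is regular.

It follows that $q+c^{-1/k}\Hyp^n$ lies in the epigraph of $f$. If $\Sigma$ is convex, the point $q+c^{-1/k}\nu(X)$ therefore lies above $T_X\Sigma$, which is \eqref{eq:eta}.
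\end{proof}

\begin{lemma}\label{lem:bounded}
Let $\Sigma$ be entire with $|\kappa_i|\leq b$. Then $\Sigma$ is complete, and $X-t\nu(X)\in D_\varphi$ for $X\in\Sigma$ and $t<1/b$. In particular $T\geq1/b$ on $\Sigma$. If $f(0)=0$ and $Df(0)=0$, then $|Df(x)|\leq\tanh(b|x|)$.
\end{lemma}
\begin{proof}
The Gauss map is $b$-Lipschitz and $g\leq\mathrm{Id}$, which gives the last claim. Along a path of finite length the normal stays bounded, so the projection of the path to $\R^n$ has finite length. Hence $\Sigma$ is complete.

Choose coordinates with $X=0$ and $\nu(X)=(0,1)$, and let $y(s)=f(s\theta)$. Then $y''\leq b(1-y'^2)^{3/2}$, so $y(s)\leq\sqrt{b^{-2}+s^2}-1/b$. Thus $\varphi\geq1/b$, and $(0,-t)\in D_\varphi$ for $t<1/b$.
\end{proof}

\subsection{Comparison and smooth data}
The next lemma is proved in \cite{BSS2} for constant mean curvature; see \cite{BS,BSS1} for $n=2$. We obtain it by doubling variables, as in \cite{CIL}.

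\begin{lemma}\label{lem:comp}
Let $\Sigma_1,\Sigma_2$ be $k$-admissible entire hypersurfaces, graphs of $f_1,f_2$, with $H_k(\Sigma_1)\geq c\geq H_k(\Sigma_2)$. If $\Sigma_2$ lies in the domain of dependence of $\Sigma_1$, then $f_1\leq f_2$.
\end{lemma}
\begin{proof}
Rescale so that $c=1$. Suppose $f_1(x_0)-f_2(x_0)>a>0$. Put $G(z)=\sqrt{a^2+|z|^2}$ and
$$\Psi(x,y)=f_1(x)-f_2(y)-G(x-y)-\delta\sqrt{1+|y|^2}\,.$$
Lemma \ref{lem:time} gives $f_1(x)-f_2(y)\leq\sqrt{1+|x-y|^2}$. For small $\delta$, the value $\Psi(x_0,x_0)$ is bounded below by a positive constant. So $\Psi$ attains its maximum at some $(x,y)$, and $z=x-y$ stays bounded as $\delta\to0$. There $Df_1(x)=DG(z)$, $Df_2(y)=DG(z)+O(\delta)$, and for all $V,W\in\R^n$
$$D^2f_1(V,V)\leq D^2f_2(W,W)+D^2G(V-W,V-W)+\delta|W|^2\,.$$
Taking $W=0$ shows that $\kappa_1\leq1/a$ on $\Sigma_1$ at $x$. By \eqref{eq:compact}, along a sequence $\delta\to0$ both $z$ and the shape operator of $\Sigma_1$ at $x$ converge. The limit $B$ of the latter is $k$-admissible with $H_k(B)\geq1$.

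Taking $V=(1+s)W$ gives
$$D^2f_2(y)\geq(1+s)^2D^2f_1(x)-s^2D^2G(z)-\delta\,\mathrm{Id}\,.$$
The shape operator determined by the right-hand side and by the gradient $Df_2(y)$ converges to $(1+s)^2B-s^2a^{-1}\mathrm{Id}$. For small fixed $s>0$ this is $k$-admissible with $H_k>1$. Hence $H_k(\Sigma_2)>1$ at $y$ for small $\delta$, a contradiction.
\end{proof}

We will start from the following existence theorem. It is due to \cite{Tr,CT} for $k=1$, to \cite{Li} for $k=n$, and to \cite{WX} for $1<k<n$.

\begin{theorem}\label{thm:smooth}
For $\varphi\in C^\infty(\Sph^{n-1})$ and $c>0$ there is an entire hypersurface with $H_k=c$, positive principal curvatures and null support function $\varphi$, whose Gauss map is a diffeomorphism onto $\Hyp^n$.
\end{theorem}

\section{A Lorentz invariant curvature estimate}\label{sec:estimate}

Fix a regular domain $D=D_\varphi$ and $c>0$. Choose smooth functions $\varphi_1<\varphi_2<\cdots$ with supremum $\varphi$. Let $S_j$, the graph of $f_j$, be given by Theorem \ref{thm:smooth} for $\varphi_j$. We call the $S_j$ the \emph{approximants} of $(D,c)$. By compactness of the sphere, the domains $D_{\varphi_j}$ increase to $D$. By Lemma \ref{lem:comp} the $f_j$ decrease. They converge locally uniformly to a convex function $f$, whose null support function is $\varphi$. In this section we prove:

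\begin{theorem}\label{thm:estimate}
Suppose that the cosmological time of $D$ is at least $\delta>0$ on every $S_j$. Then the graph of $f$ is an entire hypersurface with $H_k=c$, and
$$0\leq\kappa_i\leq C(n)\,c^{1/k}(c^{1/k}\delta)^{-2n}\,.$$
\end{theorem}

We rescale so that $c=1$. For $k=1$ convexity gives $\kappa_1\leq n$, so in the next two subsections $k\geq2$.

\subsection{A concavity inequality}
We write $\sigma=\sigma_k$, and $\sigma^p$, $\sigma^{pq}$ for its partial derivatives. Dots denote derivatives at $t=0$ along the line $\kappa+t\xi$.

\begin{lemma}\label{lem:concave}
There is $C_0=C_0(n)$ with the following property. If $\kappa_1\geq\dots\geq\kappa_n>0$, $H_k=1$, $\kappa_1\geq C_0$ and $\dot\sigma=0$, then
$$-\ddot\sigma+\frac2{\kappa_1}\sum_{p>1}\sigma^p\xi_p^2\geq\Big(1+\frac1{2k}\Big)\frac{\sigma^1\xi_1^2}{\kappa_1}\,.$$
\end{lemma}
\begin{proof}
Put $\kappa'=(\kappa_2,\dots,\kappa_n)$, $P=\sigma_{k-1}(\kappa')=\sigma^1$ and $Q=\sigma_k(\kappa')/P$. Then $\sigma=P(\kappa_1+Q)$, and $\dot\sigma=0$ reads $\dot P/P=-(\xi_1+\dot Q)/(\kappa_1+Q)$. Since $P^{1/(k-1)}$ and $Q$ are concave, $\ddot P\leq\frac{k-2}{k-1}\dot P^2/P$ and $\ddot Q\leq0$. Therefore
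\begin{equation}\label{eq:conc}
-\ddot\sigma=-\ddot P(\kappa_1+Q)-2\dot P(\xi_1+\dot Q)-P\ddot Q\geq\frac k{k-1}\,\frac{P(\xi_1+\dot Q)^2}{\kappa_1+Q}\,.
\end{equation}

We have $\kappa_1\kappa_k^{k-1}\leq\sigma$, so $\kappa_k/\kappa_1\to0$ as $\kappa_1\to\infty$. Every square-free monomial in $\kappa'$ of degree at least $k-1$ has a factor not exceeding $\kappa_k$. Let $(\kappa'|p)$ be $\kappa'$ with $\kappa_p$ removed, and set $\epsilon=C(n)\kappa_k/\kappa_1$. For a suitable $C(n)$ we get
$$Q\leq\epsilon\kappa_1,\qquad\sigma_{k-1}(\kappa'|p)\leq\epsilon\kappa_1\sigma_{k-2}(\kappa'|p)\leq\epsilon\sigma^p\quad(p>1)\,.$$
Being concave and non-negative on the positive cone, $Q$ is non-decreasing. Thus $0\leq\partial_pQ\leq\sigma_{k-1}(\kappa'|p)/P\leq1$. Hence $P(\partial_pQ)^2\leq\epsilon\sigma^p$, and
$$P\dot Q^2\leq n\epsilon\sum_{p>1}\sigma^p\xi_p^2\,.$$
Insert into \eqref{eq:conc} the inequalities $\kappa_1+Q\leq(1+\epsilon)\kappa_1$ and $(\xi_1+\dot Q)^2\geq(1-\frac1{4k})\xi_1^2-4k\dot Q^2$. Since $\frac k{k-1}(1-\frac1{4k})>1+\frac1{2k}$, the lemma follows once $\epsilon$ is small.
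\end{proof}

\subsection{The estimate for smooth data}

\begin{prop}\label{prop:pog}
Let $S$ be as in Theorem \ref{thm:smooth}, with $c=1$, and let $q$ be in its domain of dependence. Then $\kappa_1(X)\leq C(n)|X-q|^{-2n}$ for every $X\in S\cap\Ip(q)$.
\end{prop}
\begin{proof}
Put $q$ at the origin and let $\eta=-\langle X,\nu\rangle=-\bar u(\nu)$. Then $\eta\geq|X|$ on $S\cap\Ip(0)$, and $\eta\leq1$ by \eqref{eq:eta}. The function $u$ is lower semicontinuous and positive on the sphere, so $\{\eta\geq0\}$ is compact in $S$. With $\beta=2n$, it suffices to bound the maximum $M$ of $\kappa_1\eta^\beta$ on this set. We work at a maximum point, where we may assume $\eta>0$ and $\kappa_1\geq C_0$.

Take an orthonormal frame diagonalizing $\II=(a_{ij})$ at that point, and let $L=\sum\sigma^i\nabla_i\nabla_i$. The tensor $a_{ijl}=\nabla_la_{ij}$ is symmetric. Differentiating the equation once gives $\sum_i\sigma^ia_{iil}=0$. The Gauss and Weingarten formulae then give
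\begin{equation}\label{eq:Leta}
L\eta=\eta\sum\sigma^i\kappa_i^2-k\sigma\,.
\end{equation}
Put $\xi_p=a_{pp1}$, so that $\dot\sigma=0$. Differentiate the equation twice, and use the commutation formula $\nabla_i\nabla_ia_{11}=\nabla_1\nabla_1a_{ii}+\kappa_1\kappa_i^2-\kappa_1^2\kappa_i$. We obtain
\begin{equation}\label{eq:simons}
La_{11}=-\ddot\sigma+\sum_{p\neq r}\sigma^{pr}a_{pr1}^2+Z,\qquad Z:=\kappa_1\sum\sigma^i\kappa_i^2-k\sigma\kappa_1^2\,.
\end{equation}

The smooth function $w=M\eta^{-\beta}$ touches $\kappa_1$ from above. Let $\mu$ be the multiplicity of $\kappa_1$. By \cite[Lemma 5]{BCD}, applied to $-\II$,
$$a_{pri}=w_i\delta_{pr}\quad(p,r\leq\mu),\qquad\nabla_i\nabla_iw\geq\nabla_i\nabla_ia_{11}+2\sum_{p>\mu}\frac{a_{1pi}^2}{\kappa_1-\kappa_p}\,.$$
In the last sum we keep only the terms with $i=1$ or $i=p$, and in \eqref{eq:simons} only those with $p=1$ or $r=1$. Using $\sigma^p-\sigma^1=(\kappa_1-\kappa_p)\sigma^{1p}$ and $\kappa_p>0$, we find
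$$Lw\geq-\ddot\sigma+\frac2{\kappa_1}\sum_{p>\mu}\sigma^p\big(\xi_p^2+w_p^2\big)+Z\,.$$
We claim that
\begin{equation}\label{eq:Lw}
Lw\geq\Big(1+\frac1\beta\Big)\frac1{\kappa_1}\sum_i\sigma^iw_i^2+Z\,.
\end{equation}
If $\mu=1$ this follows from Lemma \ref{lem:concave}, because $w_1=\xi_1$ and $\beta\geq2k$. If $\mu>1$, then $w_1=a_{221}=a_{122}=0$, and $w_i=a_{1i1}=0$ for $2\leq i\leq\mu$. Moreover $\ddot\sigma\leq0$ by concavity of $\sigma^{1/k}$. So \eqref{eq:Lw} holds in this case too.

Now apply $L$ to the constant $\log w+\beta\log\eta$. By \eqref{eq:Leta} and \eqref{eq:Lw},
\begin{align*}
0&=\frac{Lw}{\kappa_1}-\Big(1+\frac1\beta\Big)\sum\sigma^i\frac{w_i^2}{\kappa_1^2}+\beta\frac{L\eta}\eta\\
&\geq(1+\beta)\sum\sigma^i\kappa_i^2-k\sigma\kappa_1-\frac{\beta k\sigma}\eta\,.
\end{align*}
The numbers $\sigma^i\kappa_i$ have sum $k\sigma$ and the first is the largest, so $\sum\sigma^i\kappa_i^2\geq k\sigma\kappa_1/n$. It follows that $\kappa_1\eta\leq2n$. As $\eta\leq1$, we conclude that $M\leq2n$.
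\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
The graph of $f$ lies in $\{T\geq\delta\}\subset D$. Since its null support function is $\varphi$, the function $f$ has no subgradient of unit length. Given a point $X$ of the graph, choose $q\in D$ in its past with $|X-q|>\delta/2$. For large $j$ we have $q\in D_{\varphi_j}$. So Proposition \ref{prop:pog} bounds the principal curvatures of $S_j$ near $X$ by $C(n)(\delta/2)^{-2n}$. Lemma \ref{lem:limit} concludes the proof.
\end{proof}

\begin{cor}\label{cor:sub}
Let $\Sigma$ be $k$-admissible and entire, with $H_k\geq c>0$ and domain of dependence $D$. Suppose $\inf_\Sigma T>0$, which is the case if $\Sigma$ has bounded principal curvatures. Then $D$ is the domain of dependence of a convex entire hypersurface $\Sigma_c$ with $H_k=c$ and bounded principal curvatures. Every $k$-admissible entire hypersurface with $H_k=c$ and domain of dependence $D$ equals $\Sigma_c$.
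\end{cor}
\begin{proof}
By Lemma \ref{lem:comp} the approximants lie above $\Sigma$, so Theorem \ref{thm:estimate} applies. The case of bounded curvature is covered by Lemma \ref{lem:bounded}. The last assertion is Lemma \ref{lem:comp}, used in both directions.
\end{proof}

In particular, a $k$-admissible entire hypersurface with constant $H_k$ has bounded principal curvatures if and only if $\inf_\Sigma T>0$.

\section{Hypersurfaces with bounded principal curvatures}\label{sec:round}

This section is devoted to the characterization in Theorem \ref{thm:main1}, in the following form.

\begin{theorem}\label{thm:equiv}
For a regular domain $D$ the following are equivalent:
\begin{itemize}
\item[i)] $D$ is $k$-round.
\item[ii)] For all sufficiently small $c>0$, $D$ is the domain of dependence of a convex entire hypersurface with $H_k=c$ and bounded principal curvatures.
\item[iii)] $D$ is the domain of dependence of a $k$-admissible entire hypersurface with bounded principal curvatures and $\inf H_k>0$.
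\end{itemize}
\end{theorem}

Clearly ii) implies iii). After rewriting roundness in terms of $\varphi$, we prove i) $\Rightarrow$ ii) in Subsection \ref{sub:suff} and iii) $\Rightarrow$ i) in Subsection \ref{sub:nec}.

\subsection{Roundness and the null support function}

\begin{lemma}\label{lem:frame}
$D$ is $k$-round if and only if there is $R$ such that, in coordinates adapted to any supporting pair, one can find $e_1,\dots,e_k\in\Sph^{n-1}$ with
$$\varphi(e_i)\leq R,\qquad|e_1\wedge\dots\wedge e_k|\geq R^{-k}\,.$$
\end{lemma}
\begin{proof}
Let $D$ be $k$-round with constant $R$, and suppose $e_1,\dots,e_{i-1}$ are chosen, with $i\leq k$. Their orthogonal complement in $\R^n$ has dimension at least $n-k+1$, and $T(0,1)=1$. So the complement contains a vector $y$ with $|y|\leq R$ and $(y,1)\notin D$. This means that for some $e_i$
\begin{equation}\label{eq:greedy}
y\cdot e_i\geq1+\varphi(e_i)\,.
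\end{equation}
Then $\varphi(e_i)\leq R$, and $e_i$ is at distance at least $1/R$ from the span of the previous vectors.

Conversely, take a spacelike $(n-k+1)$-disc in $D$ centred at $(0,t)$, with $t\leq1$, in adapted coordinates. By counting dimensions, it has a radius $(y,s)$ with $y$ in the span of the $e_i$. Since $(0,t)\pm(y,s)\in D$, we get $|s|<1$ and $|y\cdot e_i|<R+2$. This bounds $|y|$, and hence the radius of the disc.
\end{proof}

\begin{example}
Roundness for $k<n$ allows very irregular data. Let $n\geq3$, and let $\Lambda$ be the limit set of a compact hyperbolic $n$-manifold with non-empty totally geodesic boundary. Put $\varphi=0$ on $\Lambda$ and $\varphi=+\infty$ elsewhere. The supporting pairs are of two kinds: $(0,\nu)$ with $\nu$ in the convex hull of $\Lambda$, and $(p,\nu)$ with $\nu$ on a boundary hyperplane of the hull and $p$ orthogonal to that hyperplane. The condition of Lemma \ref{lem:frame} holds with $k=n-1$, by cocompactness for the first kind, and by using the ideal points of the hyperplane for the second. So $D_\varphi$ is $(n-1)$-round.
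\end{example}

\subsection{Roundness keeps the approximants away from the boundary}\label{sub:suff}

\begin{prop}\label{prop:away}
Let $D$ be $k$-round with constant $R$. There is $\epsilon=\epsilon(n,R)>0$ such that, for every $c>0$, the approximants of $(D,c)$ lie in $\{T\geq\epsilon c^{-1/k}-R\}$.
\end{prop}
\begin{proof}
Let $X\in S_j$ and $t=T(X)$. Use coordinates adapted to the supporting pair of $X$, so that $X=(0,t)$. The support function $u$ of $S_j$ satisfies $u\geq-t$, because $X\in S_j$. It also satisfies $u(0)\leq0$ and $u(e_i)\leq R$, where the $e_i$ are given by Lemma \ref{lem:frame}. By convexity, $u\leq R$ on the simplex with vertices $0,e_1,\dots,e_k$.

The relative interior of this simplex contains a closed $k$-dimensional ball of radius $r=r(n,R)>0$. Let $z_0$ be its centre. On this ball, the function
$$u(z)-2(R+t)r^{-2}|z-z_0|^2$$
is larger at $z_0$ than on the boundary, so it has an interior maximum. There $D^2u\leq4(R+t)r^{-2}$ on a subspace of dimension $k$. At the corresponding point of $S_j$, the matrix $D^2f_j$ has $k$ eigenvalues at least $r^2/(4(R+t))$. Since $\II\geq D^2f_j$ and $g\leq\mathrm{Id}$, the same lower bound holds for $\kappa_k$. As all principal curvatures are positive, $\binom nkc\geq\kappa_k^k$, and the proposition follows.
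\end{proof}

For small $c$, Theorem \ref{thm:estimate} now applies. This proves i) $\Rightarrow$ ii).

\subsection{Bounded curvature excludes large discs}\label{sub:nec}
Let $\Sigma$ be as in iii), rescaled so that $H_k\geq1$. By \eqref{eq:compact} we have $\kappa_k\geq a$ for some $a>0$. By Lemma \ref{lem:bounded} we have $T\geq2\delta$ on $\Sigma$ for some $\delta>0$.

Let $\Delta\subset D$ be a closed spacelike $(n-k+1)$-disc of radius $R$, whose centre $q_0$ satisfies $T(q_0)\leq\delta$. It suffices to bound $R$. Write $q_0=p+T(q_0)\nu_0$. The line $p+t\nu_0$ meets $\Sigma$ at some $t\geq2\delta$. So $\Sigma$ has a point in the future of $q_0$ at distance at least $\delta$.

Consider the function
$$|X-q|^2-\frac2{R^2}\langle q-q_0,q-q_0\rangle$$
on the set of $(q,X)\in\Delta\times\Sigma$ with $X-q$ future causal. By Lemma \ref{lem:time} this set is compact, and the function is negative when $q\in\partial\Delta$. Its maximum is at least $\delta^2$, so it is attained at an interior point. There $X-q=\rho\nu$ with $\rho\geq\delta$.

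For $E$ tangent to $\Delta$, let $V=E+\langle E,\nu\rangle\nu$ be its projection to $T_X\Sigma$. Then $\langle V,V\rangle\geq\langle E,E\rangle$ and $\langle V-E,V-E\rangle\leq0$. Hence \eqref{eq:second} gives
$$\rho\,\II(V,V)\leq\frac2{R^2}\langle V,V\rangle\,.$$
The vectors $V$ fill a subspace of dimension $n-k+1$. By the min-max principle, $a\leq\kappa_k\leq2/(\delta R^2)$. This bounds $R$ and completes the proof of Theorem \ref{thm:equiv}.\qed

\section{Lower bounds and the Zygmund class}\label{sec:zygmund}

We prove here the first two assertions of Theorem \ref{thm:main3}.

\subsection{Lower bounds on the principal curvatures}
We use the constant rank theorem of Bian and Guan \cite{BG}. Let $f$ be a smooth convex solution of $F(D^2f,Df)=0$ on a connected open set. Assume that $F$ is smooth and elliptic along $f$, that $F(0,p)\neq0$, and that $A\mapsto F(A^{-1},p)$ is convex on positive definite matrices for each $p$. Then $D^2f$ has constant rank. The theorem applies to the equation $H_k=c$, because $\sigma_k(A^{-1})$ is the $(-k)$-th power of the concave function $(\sigma_n/\sigma_{n-k})^{1/k}(A)$.

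\begin{prop}\label{prop:lower}
Let $\Sigma$ be a convex entire hypersurface with $H_k=c>0$, bounded principal curvatures and domain of dependence $D$. Then $\inf\kappa_m>0$ if and only if $D$ is $m$-round.
\end{prop}
\begin{proof}
If $\inf\kappa_m>0$, then $\Sigma$ is $m$-admissible with $\inf H_m>0$, and Theorem \ref{thm:equiv} applies.

Suppose instead that $\kappa_m(X_i)\to0$. Choose coordinates with $X_i=0$ and $\nu(X_i)=(0,1)$, and let $f_i$ be the function defining $\Sigma$ in them. By Lemmas \ref{lem:bounded} and \ref{lem:limit}, a subsequence converges smoothly to a convex entire solution $f$ with $f(0)=0$ and $Df(0)=0$. The rank of $D^2f$ is less than $m$ at the origin, hence constant and less than $m$ everywhere. So the image of $Df$ has dimension less than $m$.

This image contains the relative interior of the convex set on which the Legendre transform of $f$ is finite. That set contains $0$, so it lies in a linear subspace of dimension $m-1$. Thus $f$ vanishes on the orthogonal complement $W$, of dimension $n-m+1$.

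Given $R$, for large $i$ the disc $\{(y,1):y\in W,\ |y|\leq R\}$ lies above the graph of $f_i$, hence in $D$. By \eqref{eq:height} and \eqref{eq:eta}, its centre has cosmological time at most $1+c^{-1/k}$. So $D$ is not $m$-round.
\end{proof}

\subsection{The Zygmund class}
We recall the classical description of the Zygmund class by approximation (see \cite{Kr}). A function $\varphi$ belongs to it if and only if there is $C$ such that, for all $\theta_0\in\Sph^{n-1}$ and $0<r\leq1$, there are $a\in\R$ and $b\perp\theta_0$ with
\begin{equation}\label{eq:camp}
|\varphi(\theta)-a-b\cdot\theta|\leq Cr\qquad\text{for }|\theta-\theta_0|\leq r\,.
\end{equation}

\begin{prop}\label{prop:zyg}
For a regular domain $D=D_\varphi$ the following are equivalent:
\begin{itemize}
\item[i)] $\varphi$ is finite and in the Zygmund class.
\item[ii)] There is $C$ such that for every $\nu\in\Hyp^n$ there is $p\in\R^{n,1}$ with
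\begin{equation}\label{eq:Z}
|\Phi(\xi)-\langle p,\xi\rangle|\leq C|\langle\nu,\xi\rangle|\qquad\text{for all future null }\xi\,.
\end{equation}
\item[iii)] $D$ is $n$-round.
\end{itemize}
\end{prop}
\begin{proof}
Write $\nu=(\sqrt{1-r^2}\,\theta_0,1)/r$ with $0<r\leq1$. Then $|\langle\nu,(\theta,1)\rangle|$ is comparable to $r+|\theta-\theta_0|^2/r$, with absolute constants. So ii) says that for all $\theta_0$ and $r$ there is an affine function $\ell$ on $\R^n$ with
\begin{equation}\label{eq:Z2}
|\varphi(\theta)-\ell(\theta)|\leq C\big(r+|\theta-\theta_0|^2/r\big)\qquad\text{on }\Sph^{n-1}.
\end{equation}

i) $\Rightarrow$ ii). Let $2^Nr\in(1/2,1]$. For $0\leq i\leq N$, let $\ell_i=a_i+b_i\cdot\theta$ be given by \eqref{eq:camp} at radius $2^ir$. Comparing consecutive approximations, $|a_i-a_{i+1}|\leq C2^ir$ and $|b_i-b_{i+1}|\leq C$. Hence $|\varphi-\ell_0|\leq C(1+i)2^ir\leq C4^ir$ on the cap of radius $2^ir$. Since $\varphi$ and $\ell_N$ are bounded, we also have $|\varphi-\ell_0|\leq C(1+N)\leq C/r$ on the whole sphere. Together these give \eqref{eq:Z2}.

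ii) $\Rightarrow$ i). Taking $r=1$ shows that $\varphi$ is bounded. Write $\ell=a+b\cdot\theta+\lambda(1-\theta\cdot\theta_0)$ with $b\perp\theta_0$. Evaluating \eqref{eq:Z2} at $\pm\theta_0$ gives $|\lambda|\leq C/r$. The last term of $\ell$ is therefore $O(r)$ on the cap of radius $r$, and \eqref{eq:camp} follows.

ii) $\Rightarrow$ iii). Let $x=p'+t\nu$ with $(p',\nu)$ supporting and $t\leq1$. By \eqref{eq:Z},
$$\Ip(p+C\nu)\subset D\subset\Ip(p-C\nu)\,.$$
The first inclusion gives $-\langle p'-p,\nu\rangle\leq C$. So $y=x-(p-C\nu)$ satisfies $|y|\leq-\langle y,\nu\rangle\leq2C+1$. If $x\pm v\in D$, then both vectors $y\pm v$ are timelike. Adding their squares, $\langle v,v\rangle<|y|^2\leq(2C+1)^2$.

iii) $\Rightarrow$ ii). By Theorem \ref{thm:equiv}, $D$ carries a complete convex hypersurface with constant $H_n$ and bounded principal curvatures. Hence $\kappa_n\geq a>0$, and the Gauss map is a diffeomorphism onto $\Hyp^n$. Given $\nu$, let $p$ be the point with normal $\nu$, and choose coordinates with $p=0$ and $\nu=(0,1)$. The function $y(s)=\bar u(\theta\sinh s,\cosh s)$ satisfies $y(0)=y'(0)=0$ and $0\leq y''-y\leq1/a$. So $0\leq y(s)\leq(\cosh s-1)/a$. Dividing by $\cosh s$ and letting $s\to\infty$ gives $0\leq\varphi\leq1/a$, which is \eqref{eq:Z}.
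\end{proof}

\section{Foliations}\label{sec:foliation}

Let $D$ be $k$-round. Let $I$ be the set of values $c$ for which the hypersurface $\Sigma_c$ with bounded principal curvatures exists. By Theorem \ref{thm:equiv} and Corollary \ref{cor:sub}, $I$ is a non-empty interval with left endpoint $0$. Each $\Sigma_c$ is convex and unique, and it is complete by Lemma \ref{lem:bounded}.

\begin{theorem}\label{thm:fol}
The interval $I$ is open, and the $\Sigma_c$ foliate an open subset of $D$ containing the future of each leaf. If $k\leq2$, or if $\varphi$ is of class $C^1$, then $I=(0,+\infty)$ and this subset is $D$.
\end{theorem}
\begin{proof}
\textit{Step 1: $I$ is open.} Let $c\in I$, let $\kappa_1\leq b$ on $\Sigma_c$, and fix $0<t<1/b$. The parallel hypersurface $X-t\nu$ is complete, hence entire. It lies below $\Sigma_c$, and inside $D$ by Lemma \ref{lem:bounded}. So its domain of dependence is $D$. Its principal curvatures $\kappa_i/(1-t\kappa_i)$ are bounded. The largest monomial $\kappa_1\cdots\kappa_k$ of $\sigma_k$ is at least $c$, and it gets multiplied by at least $(1-tc^{1/k})^{-1}$, while no monomial decreases. Thus $\inf H_k>c$, and Corollary \ref{cor:sub} shows that $I$ contains values larger than $c$.

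\textit{Step 2: the foliation.} Let $f_c$ define $\Sigma_c$. If $c<c'$, then $f_{c'}\leq f_c$ by Lemma \ref{lem:comp}. Equality at a point would give $D^2f_{c'}\leq D^2f_c$ there, hence $c'\leq c$. So $f_c$ is strictly decreasing in $c$.

Let $c_i\to c\in I$. The $\Sigma_{c_i}$ lie between two fixed leaves, so Theorem \ref{thm:estimate} bounds their curvatures uniformly. By Lemma \ref{lem:limit}, every limit is a convex entire hypersurface with $H_k=c$ and domain of dependence $D$. It therefore equals $\Sigma_c$, and $f_c$ is continuous in $c$.

Proposition \ref{prop:away} shows that $f_c\to+\infty$ as $c\to0$. If $I=(0,+\infty)$, the bound $T\leq c^{-1/k}$ shows that the leaves tend to $\partial D$ as $c\to\infty$.

It remains to prove that $I=(0,+\infty)$ in the stated cases. Fix $c>0$. By Theorem \ref{thm:estimate}, it is enough to bound $T$ from below on the approximants $S_j$. For $k=1$ we have $0<\kappa_i\leq nc$ on $S_j$, and Lemma \ref{lem:bounded} suffices.

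\textit{Step 3: the case $k=2$.} Use coordinates adapted to a supporting pair, and choose $e_0$ with $\varphi(e_0)=0$. As in \eqref{eq:greedy}, there is $e_1$ with $\varphi(e_1)\leq R$ and $|e_1\pm e_0|\geq1/R$. The point $(-e_0-e_1,0)$ lies on the support plane, so it is not in $D$. Hence there is $e_2$ with
$$0\leq\varphi(e_2)\leq-(e_0+e_1)\cdot e_2\leq2\,.$$
For $i=0,1$ we have $(e_0+e_1)\cdot e_i=|e_0+e_1|^2/2$. It follows that the three points $e_i$ are at mutual distance at least $1/(2R)$.

Let $D'\supset D$ be the regular domain whose null support function is $0$ at $e_0$, is $R+2$ at $e_1$ and $e_2$, and is infinite elsewhere. It is the product of $\R^{n-2}$ with a domain of $\R^{2,1}$ bounded by three null planes. By \cite{BSS1}, every regular domain of $\R^{2,1}$ other than a wedge is the domain of dependence of a unique convex entire surface of any given negative constant curvature. Taking the product with $\R^{n-2}$, we get a $2$-admissible entire hypersurface with $H_2=c$ and domain of dependence $D'$. It meets the vertical axis at a positive height.

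All the domains $D'$ are isometric, by isometries which locally depend continuously on $(e_0,e_1,e_2)$, and this triple varies in a compact set. So the height is at least some $\delta=\delta(n,R,c)>0$. By Lemma \ref{lem:comp}, $S_j$ meets the vertical axis at height at least $\delta$. Since the supporting pair was arbitrary, $T\geq\delta$ on $S_j$.

\textit{Step 4: the case $\varphi\in C^1$.} Let $\bar u$ be the supremum of the support functions of the $S_j$. The function $\bar h-\bar u$ is continuous and non-negative. By the equality case of \eqref{eq:height}, it suffices to show that its infimum is positive.

The first order Taylor polynomial $\ell$ of $\varphi$ at $\theta_0$ satisfies $|\varphi-\ell|\leq\omega(d)d$, where $d=|\theta-\theta_0|$, $\omega$ is bounded, and $\omega(0^+)=0$. Distinguishing $d\leq\sqrt r$ from $d\geq\sqrt r$, we see that \eqref{eq:Z2} holds with a constant tending to $0$ as $r\to0$. So for $\nu$ outside a compact set, \eqref{eq:Z} holds with $C=c^{-1/k}/4$. By Lemma \ref{lem:comp}, the $S_j$ then lie above the hyperboloid $p-C\nu+c^{-1/k}\Hyp^n$, while $p+C\nu\in\overline D$. Therefore
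$$\bar h(\nu)-\bar u(\nu)\geq c^{-1/k}-2C=c^{-1/k}/2\,.$$

Suppose $\bar h-\bar u$ vanishes at some $\nu$. As $\bar h$ is finite everywhere, $\nu$ belongs to a supporting pair, and we take adapted coordinates. The origin lies in the relative interior of a simplex with vertices in $\{\varphi=0\}$. On this simplex $u\leq h=0$, and $u(0)=0$. By convexity $u=h$ on its relative interior, which leaves every compact subset of $\Hyp^n$. This contradicts the previous inequality.
\end{proof}

Theorems \ref{thm:equiv} and \ref{thm:fol} prove Theorem \ref{thm:main1} and the first part of Theorem \ref{thm:main4}. Theorem \ref{thm:main2} follows, since in a $2$-round domain every $2$-admissible entire hypersurface with constant $H_2$ is a leaf. The last assertion of Theorem \ref{thm:main3} follows in the same way from Propositions \ref{prop:lower} and \ref{prop:zyg}, since an $n$-round domain is $1$-round and $2$-round.

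\appendix
\section{A barrier invariant along a geodesic}\label{app}

We prove the second part of Theorem \ref{thm:main4}. Let $3\leq k\leq n$. For a vector $v$ we write $v'=(v_1,\dots,v_{n-1})$. The geodesic $\gamma=\{\nu'=0\}$ of $\Hyp^n$ has endpoints $\theta_\pm=(0,\dots,0,\pm1)$. The barrier below is modelled on Pogorelov's singular solutions \cite{Po}; compare \cite{BF}.

\subsection{The barrier}

\begin{prop}\label{prop:barrier}
Let $\varphi$ be in the Zygmund class, with $\varphi(\theta)\geq|\theta'|$ and $\varphi(\theta_\pm)=0$. Then $c_k(D_\varphi)\leq C(n)$.
\end{prop}
\begin{proof}
Let $s=|\nu'|$, the hyperbolic sine of the distance to $\gamma$. Put
$$W=\psi(s),\qquad\psi(s)=s^{4/3}(1+s)^{-1/3},\qquad\lambda=\frac s{1+s}\,.$$
Off $\gamma$, the eigenvalues of $\Hess W-W\,\mathrm{Id}$ are
$$\rho=s\psi'-\psi=\tfrac13\lambda^{4/3},\qquad\rho+(1+s^2)\psi'',\qquad\rho+\psi'/s\,,$$
the last with multiplicity $n-2$. Here $\psi''=\frac49s^{-2/3}(1+s)^{-7/3}$ and $\psi'/s\geq s^{-2/3}(1+s)^{-1/3}$. Treating $s\leq1$ and $s\geq1$ separately, all eigenvalues but the first are at least $\lambda^{-2/3}/C$. The value of $H_k$ on their inverses is thus at most
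$$C\big(\lambda^{(2k-6)/3}+\lambda^{2k/3}\big)\leq C_1(n)\,,$$
because $k\geq3$.

Suppose $\Sigma_c$ exists for some $c>C_1$. By Theorem \ref{thm:main3} its Gauss map is a diffeomorphism onto $\Hyp^n$. Let $w$ be the function on the unit ball obtained from $W$ by homogeneity. Then $w(z)\leq|z'|$, so $\liminf(u-w)\geq0$ at the sphere.

If $u-w$ were somewhere negative, it would have an interior minimum $-\epsilon<0$. Then $W$ would touch the smooth function $\bar u+\epsilon\nu_{n+1}$ from below. This cannot happen on $\gamma$, where $W$ grows like $s^{4/3}$. Elsewhere it gives $\Hess\bar u-\bar u\,\mathrm{Id}\geq\Hess W-W\,\mathrm{Id}$, hence $c\leq C_1$. We conclude that $\bar u\geq W\geq0$.

On the other hand $\bar h\leq0$ on $\gamma$, since $\varphi(\theta_\pm)=0$. By \eqref{eq:height}, $T\leq0$ at the points of $\Sigma_c$ with normal on $\gamma$. This is absurd.
\end{proof}

The function $\varphi(\theta)=|\theta'|$ is the required Lipschitz example.

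\subsection{A cocompact example}
Take a torsion-free cocompact lattice $\Gamma<\mathrm{SO}_0(n,1)$ normalized by the reflections in the hyperplanes $P_i=\{\nu_i=0\}$, $1\leq i\leq n-1$. As in \cite{Mi}, congruence subgroups for the form $x_1^2+\dots+x_n^2-\sqrt2\,x_{n+1}^2$ over $\mathbb Z[\sqrt2]$ provide such lattices.

The $\Gamma$-translates of the $P_i$ form a locally finite family of walls. If a translate of $P_i$ meets $P_i$, the product of the two reflections is an element of $\Gamma$ with a fixed point, so the two walls coincide. Hence every wall $P$ other than $P_1,\dots,P_{n-1}$ is disjoint from $\gamma$. Let $e_P$ be its unit normal pointing away from $\gamma$, and set
$$U(v)=\sum_{i=1}^{n-1}|v_i|+\sum_P\big(|\langle v,e_P\rangle|+\langle v,e_P\rangle\big),\qquad v\in\Ip(0)\,.$$
The sum is locally finite. The function $U$ is convex, vanishes on $\gamma$, and satisfies $U(v)\geq|v'|$.

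A geodesic segment of unit length crosses a bounded number of walls. So at distance $d$ from $(0,1)\in\Hyp^n$ we have $U\leq C\sum_{0\leq j\leq d}e^{d-j}\leq C'e^d$. The radial boundary values $\varphi$ of $U$ are therefore bounded, with $\varphi\geq|\theta'|$ and $\varphi(\theta_\pm)=0$.

For $A\in\Gamma$ the function $U-U\circ A^{-1}$ is locally linear, hence equal to $\langle\tau_A,\cdot\rangle$ for some vector $\tau_A$. The maps $x\mapsto Ax+\tau_A$ form a group $\Gamma_\tau$ preserving $D=D_\varphi$. The quotient $M=D/\Gamma_\tau$ is a flat maximal globally hyperbolic spacetime with compact Cauchy hypersurfaces \cite{Bo}.

Since $\varphi$ is bounded, \eqref{eq:Z} holds for $\nu$ in a compact fundamental domain. By invariance it holds for all $\nu$. So $\varphi$ is in the Zygmund class, and $0<c_k(D)<+\infty$ by Theorem \ref{thm:main1} and Proposition \ref{prop:barrier}.

For $c<c_k(D)$, uniqueness shows that $\Sigma_c$ is invariant. Its quotient is compact, because its Gauss map is an equivariant diffeomorphism onto $\Hyp^n$. Conversely, a closed spacelike Cauchy hypersurface of $M$ with $H_k=c>0$ lifts to an entire hypersurface with bounded principal curvatures and domain of dependence $D$. At a minimum of $T$ it lies above a support plane of the convex set $\{T\geq\min T\}$, so its principal curvatures there are non-negative. As $\sigma_k$ vanishes on $\partial\Gamma_k$, it is $k$-admissible by connectedness. Hence $c<c_k(D)$, and Theorem \ref{thm:main4} is proved.\qed

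\end{document}
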